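\documentclass[twoside,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\I}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}

\begin{document}
\title{\bf Traveling spots and fronts of the FitzHugh-Nagumo system in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\textbf{Abstract}: Chen, Choi and Fusco used $\Gamma$-convergence to construct traveling fronts and pulses of the FitzHugh-Nagumo system on the line. Their pulses appear when inhibition exceeds the driving force. We prove that in every dimension $N\ge2$ the system has traveling spots, that is, waves on $\R^N$ which decay in all directions. They exist for every ratio of inhibition to driving force above the one-dimensional threshold, provided the driving force is large. We also show that the limit problem has no spot in a part of the range where pulses exist. In cylinders of any dimension and period, we determine exactly when the planar front is the global minimizer.
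\end{quote}

\section{Introduction}

Reaction-diffusion media can carry structures that move without changing shape. On the line these are fronts and pulses. In higher dimensions the counterpart of a pulse is a traveling spot, which is localized in every direction. The FitzHugh-Nagumo system is the basic activator-inhibitor model in which to look for such waves.

When the activator forms thin layers, $\Gamma$-convergence replaces the system by a geometric variational problem. For standing patterns, the ball shaped solutions of this problem were analyzed in \cite{CCHR,CCR}. For traveling waves, Chen, Choi and Fusco \cite{CCF} considered
\begin{equation}\label{pde}
u_t=\Delta u+\frac1d\big(f_\e(u)-\e\sigma v\big),\qquad v_t=\Delta v+u-\gamma v,
\end{equation}
where $f_\e(u)=-u(u-\beta_\e)(u-1)$, $\beta_\e=\frac12-\frac{\alpha\e}{\sqrt2}$ and $\alpha,\gamma,\sigma>0$. Write $z=(x,y)\in\R\times\R^{N-1}$. As in \cite{CCF,He}, we seek solutions that are functions of $(c(x-ct),cy)$, with $c>0$ and $d=\e^2/c^2$. The profiles satisfy
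\begin{equation}\label{tw}
\e^2(\Delta u+u_x)+f_\e(u)-\e\sigma v=0,\qquad c^2(\Delta v+v_x)-\gamma v+u=0 .
\end{equation}
Throughout the paper
\[
\lambda=\frac{3\sqrt2\,\sigma}{\gamma},\qquad m=\frac{\gamma}{c^2},\qquad \K_m=m(m-\Delta-\partial_x)^{-1}.
\]
Thus $\alpha$ is the driving force and $\lambda$ is the strength of the inhibition. A subscript $e$ indicates that a space, an inner product, a volume or a perimeter is taken with the weight $e^x$. Up to a constant factor, the limit functional as $\e\to0$ is
\begin{equation}\label{J}
J_c(E)=P_e(E)-\alpha|E|_e+\lambda\langle\chi_E,\K_m\chi_E\rangle_e .
\end{equation}
Let $\nu$ be the outer normal and $\kappa$ the sum of the principal curvatures, positive for a ball. The critical sets of $J_c$ solve
\begin{equation}\label{EL}
\kappa+\nu_1=\alpha-2\lambda\K_m\chi_E\qquad\mbox{on }\partial E .
\end{equation}

The main theorems of \cite{CCF} concern $N=1$ and the conditions
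\[
(A1)\quad \alpha>\lambda>\alpha-1>0,\qquad\qquad (A2)\quad\lambda>\alpha>1 .
\]
Under $(A1)$ there are waves converging to a front with speed
\[
c_f=\frac{2h_*\sqrt\gamma}{\sqrt{1-h_*^2}},\qquad h_*=1-\frac{\alpha-1}{\lambda}.
\]
Under $(A2)$ there are waves converging to a pulse. The same authors later treated two-dimensional strips \cite{CCF2}. They obtained a speed and a minimizer of the limit problem, and showed that planar fronts can lose stability and that non-planar waves occur. Weighted $\Gamma$-limits of scalar traveling wave problems were studied in \cite{CMN}.

We begin with cylinders, under a condition that comprises $(A1)$, $(A2)$ and the borderline $\lambda=\alpha$:
\[
(A0)\quad\lambda>\alpha-1>0 .
\]

\begin{thm}\label{thm_front}
Let $N\ge1$, let $\Sigma$ be a flat torus of dimension $N-1$ (a point if $N=1$), and assume $(A0)$. There is a unique $c_*>0$ such that
\[
\min\{J_{c_*}(E):E\subset\R\times\Sigma,\ |E|_e=1\}=0.
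\]
For all small $\e$, \eqref{tw} has a solution $(c_\e,u_\e,v_\e)$ on $\R\times\Sigma$ with $\|u_\e\|_{L^2_e}=1$. As $\e\to0$ we have $c_\e\to c_*$, and along subsequences $u_\e\to\chi_E$ in $L^2_e$ with $E$ a minimizer. Moreover:

(i) if $\lambda\le\alpha$, then $c_*=c_f$ and the only minimizer is a half-cylinder $\{x<h\}$, so the whole family converges;

(ii) if $\lambda>\alpha$, then $c_*<c_f$ and no half-cylinder is a minimizer.
\end{thm}

For $N=2$ the existence statement overlaps with \cite{CCF2}. The point of the theorem is (i): the one-dimensional threshold for global minimality of the front holds in every dimension, however large the periods are.

Our main result concerns the whole space. Traveling spots have long been predicted from the translational instability of standing spots, by formal, numerical and conditional bifurcation analyses of this and related systems \cite{EMN,vHS,KM,OMK,Pis}. They were constructed in \cite{CKN} for a planar interface model in which the inhibitor does not diffuse. We know of no existence proof for \eqref{pde}. Let $n=N/2$ and $p_j(s)=I_j(s)K_j(s)$, where $I_j$ and $K_j$ are the modified Bessel functions.

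\begin{thm}\label{thm_spot}
Let $N\ge2$ and $\rho_0>1$. There is $\alpha_0=\alpha_0(N,\rho_0)$ such that the following holds whenever $\alpha\ge\alpha_0$ and $\lambda\ge\rho_0\alpha$. For all small $\e$, \eqref{tw} has a smooth nonzero solution $(c_\e,u_\e,v_\e)$ on $\R^N$ such that $u_\e$ and $v_\e$ decay exponentially as $|z|\to\infty$. As $\e\to0$ we have $c_\e\to c_s>0$, and along subsequences $u_\e\to\chi_E$ in $L^2_e$. Here $E$ is a bounded domain, $\partial E$ is a $C^2$ radial graph, and \eqref{EL} holds with $c=c_s$.

If $\rho=\lambda/\alpha>1$ is fixed and $\alpha\to\infty$, the waves can be chosen so that
\begin{equation}\label{asymp}
\alpha c_s\to\frac{\sqrt\gamma}{\rho s^2|p_n'(s)|},\qquad c_s^{-1}\partial E\to\partial B_{s/\sqrt\gamma}\quad\mbox{in }C^1,
\end{equation}
where $s$ is the unique positive root of
\begin{equation}\label{root}
N\,\big(s\,p_n(s)\big)'=1-\frac1\rho .
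\end{equation}
\end{thm}

The set $c_s^{-1}E$ is the spot in the variables of \eqref{pde}. Theorem~\ref{thm_spot} covers every ratio $\lambda/\alpha$ allowed by $(A2)$. One would like to have spots throughout $(A2)$, as for $N=1$, but this is false.

\begin{thm}\label{thm_none}
For every $N\ge2$ there is $\alpha_1=\alpha_1(N)>1$ with the following property. If $\alpha<\alpha_1$, then no nonempty bounded open set in $\R^N$ with $C^2$ boundary solves \eqref{EL}, for any $\lambda,\gamma,c>0$.
\end{thm}

We do not locate the exact boundary of the region of spots, and $\alpha_0,\alpha_1$ are not explicit. For $\lambda\le\alpha$ we exclude spots in general only as global minimizers (Remark~\ref{rem_global}). No claim is made about dynamical stability. As in \cite{CCF}, the coefficient $d$ is determined together with the speed.

Section~\ref{bv} proves a sharp inequality between the nonlocal energy and the weighted perimeter. Sections~\ref{var} and~\ref{conv} set up the variational problem and its limit, and Section~\ref{fr} proves Theorem~\ref{thm_front}. In Section~\ref{min} we find that a standing ball of zero energy is a strict local minimizer up to translations, and deduce that $J_c$ has constrained minimizers near it. Section~\ref{spot} turns these into solutions of \eqref{tw}. Theorem~\ref{thm_none} is proved in Section~\ref{none}.

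\section{Weighted perimeter}\label{bv}

Let $\Omega$ be $\R^N$ or $\R\times\Sigma$. If $|E|_e=\int_Ee^x$ and $P_e(E)=\int_{\partial^*E}e^x$ are finite, the divergence theorem gives
\begin{equation}\label{div}
|E|_e=\int_{\partial^*E}e^x\nu_1\le P_e(E).
\end{equation}
The operator $\D=-\Delta-\partial_x=e^{-x/2}(-\Delta+\frac14)e^{x/2}$ is self-adjoint on $L^2_e$, and
\begin{equation}\label{poin}
\int e^xw_x^2\ge\frac14\int e^xw^2\qquad(w\in H^1_e).
\end{equation}
By the spectral theorem, $\K_m=m(m+\D)^{-1}$ is norm continuous in $m$, and $\K_m\ge\min\{m,1\}\K_1$. For $w\ne0$, the number $\langle w,\K_mw\rangle_e$ increases strictly from $0$ to $\|w\|^2_{L^2_e}$ as $m$ runs through $(0,\infty)$.

Let $\Phi_\mu$ be the fundamental solution of $-\Delta+\mu^2$ in $\R^N$. Then
\begin{equation}\label{kernel}
\K_mw(z)=m\int_{\R^N}\Phi_\mu(\zeta)e^{-\zeta_1/2}w(z-\zeta)\,d\zeta,\qquad\mu=\sqrt{m+1/4}.
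\end{equation}
The kernel is a probability density, so $\K_m$ is a contraction on $L^\infty$. As in \cite{CCF}, put
\[
H(c)=\frac{c}{\sqrt{c^2+4\gamma}}=\frac1{2\mu}.
\]

\begin{lemma}\label{lem_sharp}
If $0<|E|_e<\infty$ and $P_e(E)<\infty$, then
\[
|E|_e-\langle\chi_E,\K_m\chi_E\rangle_e\le H(c)P_e(E).
\]
Equality holds if and only if $E=\{x<h\}$ for some $h$.
\end{lemma}

\begin{proof}
The left side is $\langle\chi_E,\K_m(1-\chi_E)\rangle_e$. By \eqref{kernel} and symmetrization in $\zeta$, it equals
\[
\frac m2\int_{\R^N}\Phi_\mu(\zeta)\int_\Omega e^x|\chi_E(z+\zeta/2)-\chi_E(z-\zeta/2)|\,dz\,d\zeta .
\]
Let $S(a)=\int_{-1/2}^{1/2}e^{ta}dt=\frac2a\sinh\frac a2$. Bounding the difference by the variation along the segment gives
\begin{equation}\label{transl}
\int_\Omega e^x|\chi_E(z+\zeta/2)-\chi_E(z-\zeta/2)|\,dz\le S(\zeta_1)\int_{\partial^*E}e^x|\zeta\cdot\nu| .
\end{equation}
So the left side in the lemma is at most $\int_{\partial^*E}e^x\Theta(\nu)$, where
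\[
\Theta(\nu)=\frac m2\int\Phi_\mu(\zeta)S(\zeta_1)|\zeta\cdot\nu|\,d\zeta .
\]
Using the reflection that exchanges $e_1$ and $\nu$, we find
\[
\Theta(e_1)-\Theta(\nu)=\frac m4\int\Phi_\mu(\zeta)\big(S(\zeta_1)-S(\zeta\cdot\nu)\big)\big(|\zeta_1|-|\zeta\cdot\nu|\big)\,d\zeta .
\]
Since $S(a)$ increases strictly with $|a|$, this is positive unless $\nu=\pm e_1$. The one-dimensional marginal of $\Phi_\mu$ is $e^{-\mu|a|}/2\mu$. Hence
\[
\Theta(e_1)=\frac m\mu\int_0^\infty e^{-\mu a}\sinh\frac a2\,da=\frac1{2\mu},
\]
which proves the inequality.

In the case of equality $\nu=\pm e_1$ a.e., so $\chi_E$ depends only on $x$. If it had two jumps, \eqref{transl} would be strict whenever $|\zeta_1|$ exceeds their distance. So it has one jump, and $|E|_e<\infty$ gives $E=\{x<h\}$. For such a set every step is an equality.
\end{proof}

The next lemma prevents the loss of mass at $x=+\infty$.

\begin{lemma}\label{lem_tail}
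Let $\Sigma$ be a flat torus or a ball in $\R^{N-1}$, and suppose $\int_{\R\times\Sigma}e^x(|w|+|Dw|)\le M$. Then for $\tau>0$ and $L\in\R$,
\[
\int_{\{x>L,\ |w|>\tau\}}e^x|w|\le CM\big(Me^{-L}/\tau\big)^{1/N}.
\]
\end{lemma}

\begin{proof}
The set $U=\{x>L,\ |w|>\tau\}$ has Lebesgue measure at most $Me^{-L}/\tau$. On each slab $Q=(i,i+1)\times\Sigma$, the H\"older and Sobolev inequalities give $\int_{U\cap Q}|w|\le C|U|^{1/N}\int_Q(|w|+|Dw|)$. Multiply by $e^{i+1}$ and sum over $i$.
\end{proof}

We also need the standard convergence theorem for almost minimizers of the unweighted perimeter $P$; see \cite{Ta} and its use in \cite{AFM,CL}.

\begin{lemma}\label{lem_reg}
Let $E_i\subset B_{2R}\subset\R^N$ and $|E_i\triangle B_R|\to0$. Suppose there are $\Lambda,s_0>0$, independent of $i$, such that
\[
P(E_i;B_s(z))\le P(F;B_s(z))+\Lambda s^N\quad\mbox{whenever }F\triangle E_i\Subset B_s(z),\ s\le s_0 .
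\]
Then for large $i$, $\partial E_i=\{(R+\varphi_i(\theta))\theta:\theta\in\mathbb S^{N-1}\}$, where $\varphi_i\in C^{1,\beta}$ for some $\beta>0$ and $\varphi_i\to0$ in $C^1$.
\end{lemma}

\section{Variational formulation}\label{var}

Let $F_0(u)=\frac14u^2(1-u)^2$, $G(u)=\frac1{\sqrt2}(\frac{u^3}3-\frac{u^2}2)$ and $F_\e=F_0+\alpha\e G$, so that $F_\e'=-f_\e$. On $X=\{u\in H^1_e(\Omega):-1\le u\le2\}$ define
\begin{align*}
\cE_\e(u)&=6\sqrt2\int e^x\Big(\frac\e2|\nabla u|^2+\frac{F_0(u)}\e\Big),\\
\I_{\e,c}(u)&=\cE_\e(u)+6\sqrt2\,\alpha\int e^xG(u)+\lambda\langle u,\K_mu\rangle_e .
\end{align*}
Translations act by
\begin{equation}\label{shift}
\I_{\e,c}(u(\cdot-h))=e^{h_1}\I_{\e,c}(u).
\end{equation}
Up to the factor $6\sqrt2/\e$, the derivative of $\I_{\e,c}$ in a direction $\psi\in H^1_e\cap L^\infty$ is
\begin{equation}\label{first}
\int e^x\big(\e^2\nabla u\cdot\nabla\psi+(F_0'(u)+\e g)\psi\big),
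\end{equation}
with $g=\alpha G'(u)+\frac\sigma\gamma\K_mu$. This $g$ is bounded uniformly for $u\in X$. If \eqref{first} vanishes for all $\psi\in C_c^\infty$, then $u$ and $v=\K_mu/\gamma$ are smooth and solve \eqref{tw}.

\begin{lemma}\label{lem_bounds}
Let $u\in X$ and let $g$ be any function with $\e\|g\|_\infty<3/4$. If \eqref{first} is nonnegative for $\psi=-(u-\frac32)^+$ and for $\psi=(-\frac12-u)^+$, then $-\frac12\le u\le\frac32$.
\end{lemma}

\begin{proof}
We have $F_0'\ge3/4$ on $[\frac32,2]$ and $F_0'\le-3/4$ on $[-1,-\frac12]$. For both choices the integrand is therefore negative where $\psi\ne0$ and vanishes elsewhere.
\end{proof}

\section{$\Gamma$-convergence}\label{conv}

We use the Modica-Mortola theorem \cite{Mo} in the following form, to which a smooth positive weight makes no difference.

\medskip\noindent
(a) If $u_\e\in X$ and $\cE_\e(u_\e)\le C$, then along a subsequence $u_\e\to\chi_E$ in $L^2_{loc}$, and $P_e(E)\le\liminf\cE_\e(u_\e)$.

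\smallskip\noindent
(b) If $E$ is bounded and has finite perimeter, there are $u_\e\in X$, supported in any given neighborhood of $\overline E$, with $u_\e\to\chi_E$ in $L^2_e$ and $\cE_\e(u_\e)\to P_e(E)$.

\medskip
On $[-1,2]$ we have $|G(a)-G(b)|\le C(|a|+|b|)|a-b|$, and $6\sqrt2\,G(1)=-1$. So the last two terms of $\I_{\e,c_\e}(u_\e)$ converge to those of $J_c(E)$ when $u_\e\to\chi_E$ in $L^2_e$ and $c_\e\to c>0$. In particular $\I_{\e,c}(u_\e)\to J_c(E)$ in (b).

\begin{lemma}[compactness and liminf inequality]\label{lem_compact}
Let $u_\e\in X$, $c_\e\to c>0$ and $\I_{\e,c_\e}(u_\e)\le C$. Suppose that either

(i) $\Omega=\R\times\Sigma$ and $\|u_\e\|_{L^2_e}=1$, or

(ii) $\Omega=\R^N$ and $u_\e\le1/4$ outside a fixed ball.

\noindent
Then along a subsequence $u_\e\to\chi_E$ in $L^2_e$, and $J_c(E)\le\liminf\I_{\e,c_\e}(u_\e)$.
\end{lemma}

\begin{proof}
By (a), it suffices to bound $\cE_\e(u_\e)$ and to control $\int e^xu_\e^2$ outside large compact sets.

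In case (i), $\cE_\e(u_\e)\le C$ because $|G(u)|\le Cu^2$. It follows that $\int_{\{|u_\e|\le1/2\}}e^xu_\e^2\le C\e$. Put $\phi(u)=\int_0^u\sqrt{2F_0}$. On $[-1,2]$ the function $|\phi(u)|$ is comparable to $u^2$, and
\begin{equation}\label{phi}
|\nabla\phi(u)|\le\frac\e2|\nabla u|^2+\frac{F_0(u)}\e .
\end{equation}
Lemma~\ref{lem_tail}, applied to $\phi(u_\e)$, shows that the integral over $\{x>L,\ |u_\e|>1/2\}$ is uniformly small for large $L$. The integral over $\{x<-L\}$ is at most $Ce^{-L}$.

In case (ii), $F_0(u_\e)\ge u_\e^2/8$ outside the ball. Hence $\I_{\e,c_\e}(u_\e)\ge\frac12\cE_\e(u_\e)-C$ for small $\e$, and the integral of $e^xu_\e^2$ outside the ball is at most $C\e$.
\end{proof}

\section{Traveling front}\label{fr}

In this section $\Omega=\R\times\Sigma$. By Lemma~\ref{lem_sharp}, the value of $J_c(E)/|E|_e$ on a half-cylinder is
\[
\cF(c)=1-\alpha+\lambda(1-H(c)),
\]
and every set satisfies
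\begin{equation}\label{lower}
J_c(E)\ge(1-\lambda H(c))\big(P_e(E)-|E|_e\big)+\cF(c)|E|_e .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm_front}]
Let $M(c)=\inf\{J_c(E):|E|_e=1\}$. The infimum is attained, by $BV$ compactness and Lemma~\ref{lem_tail}. The properties of $\K_m$ then show that $M$ is continuous and strictly decreasing. Clearly $M\le\cF$. By \eqref{div} and \eqref{lower}, $M(c)=\cF(c)$ when $\lambda H(c)\le1$. Condition $(A0)$ says that $\cF(0)>0>\cF(\infty)$, so $M$ has a unique zero $c_*$.

The zero of $\cF$ is $c_f$, and $\lambda H(c_f)=1+\lambda-\alpha$. If $\lambda\le\alpha$, it follows that $c_*=c_f$. A minimizer then gives equality in \eqref{lower}, and so it is a half-cylinder by Lemma~\ref{lem_sharp}. If $\lambda>\alpha$, we use the energy of a slab computed in \cite[Sections 5 and 6]{CCF}, which in our notation is
\[
|\Sigma|^{-1}J_c(\{-\ell<x<0\})=(1-e^{-\ell})\cF(c)+2(1-\lambda H(c))e^{-\ell}+2\lambda H(c)e^{-(\mu+1/2)\ell}.
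\]
This is negative for $c=c_f$ and large $\ell$. Hence $c_*<c_f$ and $\cF(c_*)>0$. This proves the assertions on minimizers in (i) and (ii).

Now let $M_\e(c)=\inf\{\I_{\e,c}(u):u\in X,\ \|u\|_{L^2_e}=1\}$, a continuous function of $c$. By \eqref{shift} it is also the infimum of $\I_{\e,c}(u)/\|u\|^2_{L^2_e}$ over $X\setminus\{0\}$. Lemma~\ref{lem_compact} gives $\liminf M_\e(c)\ge M(c)$. For the opposite inequality, apply (b) to $E\cap\{|x|<L\}$ with $E$ a minimizer. Since $|E|_e<\infty$, the weighted area of the two cuts tends to zero along a sequence $L\to\infty$. Thus $M_\e(c)\to M(c)$, and there are $c_\e\to c_*$ with $M_\e(c_\e)=0$.

Fix a small $\e$ and take a minimizing sequence $u_i$ for $M_\e(c_\e)$. It is bounded in $H^1_e$, so we may assume $u_i\rightharpoonup u\in X$. The negative part $F_\e^-(a)$ vanishes for $|a|\le1/2$ and is at most $Ca^2$. By Lemma~\ref{lem_tail} applied to $u_i^2$,
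\[
\int e^xF_\e^-(u_i)\to\int e^xF_\e^-(u).
\]
The remaining terms are nonnegative and lower semicontinuous, so $\I_{\e,c_\e}(u)\le0$. If $u=0$, then \eqref{poin} would give $\liminf\I_{\e,c_\e}(u_i)>0$, a contradiction.

Hence a translate $u_\e$ of $u$ has norm one and zero energy, and it minimizes $\I_{\e,c_\e}$ over all of $X$. By Lemma~\ref{lem_bounds} the pointwise constraints are inactive, so $u_\e$ yields a solution of \eqref{tw}. Its convergence to a minimizer follows from Lemma~\ref{lem_compact}.
\end{proof}

\begin{remark}\label{rem_global}
Since $1-\alpha<M(c)\le\cF(c)<1-\alpha+\lambda$, condition $(A0)$ is necessary for $M$ to vanish.

Next let $\Omega=\R^N$, $N\ge2$ and $\lambda\le\alpha$. If $J_c$ has a global minimizer, then $J_c\ge0$, since translations multiply $J_c$ by arbitrary positive factors. Testing with $\{x<0,\ |y|<L\}$ for large $L$ gives $\cF(c)\ge0$, and hence $\lambda H(c)\le1$. Inequality \eqref{lower} is strict in $\R^N$, so $J_c(E)>0$ whenever $0<|E|_e<\infty$. Thus no spot is a global minimizer.
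\end{remark}

\section{Minimizer near a ball}\label{min}

From now on $\Omega=\R^N$ and $N\ge2$. After a dilation by the factor $\alpha$, the weight disappears as $\alpha\to\infty$. We are led to functionals of the form
\[
\cS(E)=P(E)-|E|+\int_E\int_EW(z-z')\,dz\,dz' .
\]
We assign a kernel $W$ and a radius $R$ to each $\rho\in(1,\infty]$.

Let $\rho<\infty$. The standard expansions of $I_n$ and $K_n$ show that $N(sp_n)'$ tends to $1$ as $s\to0$ and to $0$ as $s\to\infty$. So \eqref{root} has a root $s$. By Lemma~\ref{lem_bessel} below, $p_n'<0$. Put
\begin{equation}\label{omega}
\omega=-\rho s^2p_n'(s),\qquad R=s/\omega,\qquad W=\rho\omega^2\Phi_\omega .
\end{equation}
For $\rho=\infty$ put $\omega=0$, $R=3n$ and
\[
W=2n(n^2-1)R^{-3}\Phi_0\quad\mbox{if }N\ge3,\qquad W=\frac1{27\pi}\quad\mbox{if }N=2 .
\]

The stability of $B_R$ rests on the following property. Results of this type for Bessel functions go back to \cite{HW}; we include a short proof.

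\begin{lemma}\label{lem_bessel}
For fixed $s>0$, $p_j(s)$ is a strictly decreasing and strictly convex function of $j^2$, $j\ge0$. Moreover
\begin{equation}\label{rec}
2n\,p_n'(s)=s\big(p_{n+1}(s)-p_{n-1}(s)\big).
\end{equation}
\end{lemma}

\begin{proof}
For $j>0$, the Green function of $-\frac{d^2}{da^2}+e^{2a}+j^2$ on $\R$ with pole at $\log s$ is $I_j(\min\{e^a,s\})K_j(\max\{e^a,s\})$. It is the unique maximizer in
\[
p_j(s)=\max_\psi\Big\{2\psi(\log s)-\int_\R\big(\psi'^2+(e^{2a}+j^2)\psi^2\big)\,da\Big\}.
\]
Thus $p_j(s)$ is a maximum of decreasing affine functions of $j^2$, with different maximizers for different $j$. This gives the first claim, which extends to $j=0$ by continuity. Identity \eqref{rec} follows from $I_{n\pm1}=I_n'\mp\frac nsI_n$ and $K_{n\pm1}=-K_n'\pm\frac nsK_n$.
\end{proof}

Let $w_l$ be the eigenvalue of the operator $\varphi\mapsto\int_{\partial B_R}W(\cdot-z')\varphi(z')$ on spherical harmonics of degree $l$. As in \cite{CCHR,CCR}, the second variation at the ball is governed by
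\[
q_l=(l-1)(l+N-1)+2R^2(w_l-w_1).
\]

\begin{lemma}\label{lem_ball}
For every $\rho\in(1,\infty]$, the function $r\mapsto\cS(B_r)$ and its derivative vanish at $r=R$. Furthermore $q_1=0$, and $q_l\ge C^{-1}(1+l^2)$ for $l\ne1$. For $\rho<\infty$ the root of \eqref{root} is unique.
\end{lemma}

\begin{proof}
Let $V=W*\chi_{B_R}$. Since $\nabla V=-\int_{\partial B_R}W(\cdot-z')\nu(z')$, we have $V'(R)=-w_1$.

Suppose $\rho<\infty$ and write $j=n-1+l$. Separation of variables gives $w_l=\rho\omega^2Rp_j(\omega R)$. Integrate $\omega^2V=\Delta V+\rho\omega^2$ over the ball. The computation is valid for any radius and yields
\begin{equation}\label{ratio}
\frac{\cS(B_r)}{|B_r|}=\frac Nr-1+\rho\big(1-Np_n(\omega r)\big).
\end{equation}
At $r=R$ the derivative of the right side vanishes by \eqref{omega}, and its value vanishes by \eqref{root}.

Let $D(i,j)=(p_i(s)-p_j(s))/(j^2-i^2)>0$. By \eqref{omega} and \eqref{rec},
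\[
2\rho\omega^2R^3=-\frac{2s}{p_n'(s)}=\frac1{D(n-1,n+1)} .
\]
Since $(l-1)(l+N-1)=j^2-n^2$, for $l\ne1$ we obtain
\begin{equation}\label{ql}
q_l=(j^2-n^2)\Big(1-\frac{D(n,j)}{D(n-1,n+1)}\Big).
\end{equation}
Strict convexity gives
\[
D(n,n-1)>D(n-1,n+1)>D(n,n+1)\ge D(n,j)\qquad(j\ge n+1).
\]
This proves the bound on $q_l$, both for $l=0$ and for $l\ge2$.

By the expansion \eqref{fug} below with constant $\varphi$, the second derivative of \eqref{ratio} at $r=R$ is a positive multiple of $q_0$. It also equals $-\rho N\omega^2(sp_n)''/s$. So $(sp_n)''<0$ at every root of \eqref{root}, and the root is unique.

For $\rho=\infty$, direct integration gives $\cS(B_r)/|B_r|=N/r-1+nr^2/R^3$, which has a double zero at $r=R$. If $N\ge3$, then \eqref{ql} holds with $p_j$ replaced by $1/2j$, again a strictly convex function of $j^2$. If $N=2$, then $q_0=3$ and $q_l=l^2-1$ for $l\ge1$.
\end{proof}

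To remove the translations we add the square of $Z(E)=\int_Ez\,dz$. The next proof follows the method of \cite{AFM,CL,Fu}.

\begin{lemma}\label{lem_isolated}
There is $\eta_0\in(0,|B_R|)$ such that $\cS(E)+|Z(E)|^2>0$ for all $E\subset B_{2R}$ with $0<|E\triangle B_R|\le\eta_0$.
\end{lemma}

\begin{proof}
First let $E=\{r\theta:0\le r<R+\varphi(\theta)\}$, and let $\varphi=\sum\varphi_l$ be the expansion in spherical harmonics. We claim that, as $\|\varphi\|_{C^1}\to0$,
\begin{equation}\label{fug}
\cS(E)=\frac{R^{N-3}}2\sum_lq_l\|\varphi_l\|_{L^2}^2+o(\|\varphi\|^2_{H^1}).
\end{equation}
With $h=\chi_E-\chi_{B_R}$ we have
\[
\cS(E)=P(E)-P(B_R)+\int(2V-1)h+\iint W(z-z')h(z)h(z').
\]
Here $V\in C^1$, and criticality means $2V(R)-1=-(N-1)/R$. By Taylor's formula, the terms before the double integral add up to
\[
\frac{R^{N-3}}2\int_{\mathbb S^{N-1}}\big(|\nabla\varphi|^2-(N-1)\varphi^2+2R^2V'(R)\varphi^2\big)+o(\|\varphi\|_{H^1}^2).
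\]
The double integral is the integral of $\varphi(\theta)\varphi(\theta')$ against the kernel
\[
\int_0^1\!\!\int_0^1W(r\theta-r'\theta')(rr')^{N-1}da\,da',\qquad r=R+a\varphi(\theta),\quad r'=R+a'\varphi(\theta').
\]
Away from the diagonal this kernel converges uniformly to $R^{2N-2}W(R\theta-R\theta')$. It is dominated by $CW(R(\theta-\theta')/2)$, which is integrable on the sphere. By Schur's test the double integral is $R^{N-1}\sum w_l\|\varphi_l\|^2_{L^2}+o(\|\varphi\|^2_{L^2})$. This proves \eqref{fug}.

Also $Z(E)=R^N\int\varphi\,\theta+O(\|\varphi\|_{L^2}^2)$, which controls $\varphi_1$. So $\widetilde\cS=\cS+|Z|^2$ is positive on all nonzero graphs that are small in $C^1$.

Now consider general subsets of $B_{2R}$. Extend the normal of $\partial B_R$ to a smooth field of length at most one. The divergence theorem then gives $P(E)\ge P(B_R)-C|E\triangle B_R|$. The other terms of $\widetilde\cS$ are Lipschitz with respect to the measure of the symmetric difference. Hence $\widetilde\cS(E)\ge-C_1|E\triangle B_R|$. Let $E_\eta$ be any minimizer of
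\[
\widetilde\cS(E)+2C_1\big(|E\triangle B_R|-\eta\big)^+,\qquad E\subset B_{2R}.
\]
The minimum is at most zero, so $\widetilde\cS(E_\eta)\le0$ and $|E_\eta\triangle B_R|\le2\eta$. Intersecting a competitor with $B_{2R}$ does not increase its perimeter, so Lemma~\ref{lem_reg} applies as $\eta\to0$. For small $\eta$, every $E_\eta$ is therefore a small graph, and so it equals $B_R$. Any such $\eta$ serves as $\eta_0$.
\end{proof}

\begin{lemma}\label{lem_limit}
Let $\rho_0>1$. There is $\alpha_0(N,\rho_0)$ such that, for $\alpha\ge\alpha_0$ and $\lambda\ge\rho_0\alpha$, there exist $r\in(0,\frac14)$, $\eta\in(0,|B_r|)$ and $b,c_s>0$ with the following properties.

(i) The minimum of $J_{c_s}+b|Z|^2$ over $\cA=\{E\subset B_{2r}:|E\triangle B_r|\le\eta\}$ is zero.

(ii) Every minimizer $E$ is bounded by a $C^{1,\beta}$ radial graph, lies in $B_{3r/2}$, and satisfies $|E\triangle B_r|<\eta$.

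\noindent
For fixed $\lambda/\alpha$, the choice can be made so that \eqref{asymp} holds as $\alpha\to\infty$.
\end{lemma}

\begin{proof}
Arguing by contradiction, it suffices to prove (i) and (ii) for large $i$ along any sequence with $\alpha_i\to\infty$ and $\rho_i=\lambda_i/\alpha_i\to\rho\in[\rho_0,\infty]$. Take $W,R,\omega,\eta_0$ corresponding to $\rho$, and write $B=B_R$. With $\delta_i=1/\alpha_i$ and $k=m/\alpha_i^2$, formula \eqref{kernel} gives
\begin{align*}
\alpha_i^{N-1}J_c(E/\alpha_i)&=\cS_{i,k}(E):=\int_{\partial^*E}e^{\delta_ix}-\int_Ee^{\delta_ix}+\cN_{i,k}(E),\\
\cN_{i,k}(E)&=\int_E\int_Ee^{\delta_i(x+x')/2}W_{i,k}(z-z'),\qquad W_{i,k}=\rho_ik\,\Phi_{\sqrt{k+\delta_i^2/4}}\,.
\end{align*}
Put $\cN_*=\int_B\int_BW=|B|-P(B)>0$. We first observe that, for $A_i\subset B_{2R}$ with $|A_i\triangle B|\to0$,
\begin{equation}\label{kconv}
\cN_{i,k_i}(A_i)\to\cN_*\quad\Longrightarrow\quad k_i\to\omega^2\ \mbox{ and }\ W_{i,k_i}\to W\mbox{ in }L^1(B_{4R}).
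\end{equation}
Indeed, $\cN_{i,k}(A_i)$ increases with $k$. If $\rho<\infty$, its limit for fixed $k$ is $\rho k\int_B\int_B\Phi_{\sqrt k}$. This limit is strictly increasing in $k$ and equals $\cN_*$ at $k=\omega^2$, which gives \eqref{kconv}. If $\rho=\infty$, the limit for fixed $k$ is infinite, so $k_i\to0$. As $\mu\to0$ we have, in $L^1_{loc}$, $\Phi_\mu\to\Phi_0$ for $N\ge3$ and $\Phi_\mu/|\log\mu|\to1/2\pi$ for $N=2$. The hypothesis of \eqref{kconv} then fixes the constant factor in the limit of $W_{i,k_i}$.

For large $i$ there is $k_i^0$ with $\cS_{i,k_i^0}(B)=0$, because $\cN_{i,k}(B)$ ranges from $0$ to $\rho_i\int_Be^{\delta_ix}$. By \eqref{kconv}, $W_{i,k_i^0}\to W$. The function
\[
k\mapsto\min\big\{\cS_{i,k}(E)+|Z(E)|^2:E\subset B_{2R},\ |E\triangle B|\le\eta_0\big\}
\]
is continuous and strictly increasing, and it is nonpositive at $k_i^0$. It is positive for large $k$, by \eqref{lower} and $\lambda_i>\alpha_i$. Let $k_i\ge k_i^0$ be its zero, and let $E_i$ be any minimizer for $k=k_i$.

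Then $\cS_{i,k_i^0}(E_i)+|Z(E_i)|^2\le0$. In particular the perimeters are bounded, and every limit $E_\infty$ of the $E_i$ satisfies $\cS(E_\infty)+|Z(E_\infty)|^2\le0$. By Lemma~\ref{lem_isolated}, $|E_i\triangle B|\to0$. Moreover
\[
\cN_{i,k_i^0}(E_i)\le\cN_{i,k_i}(E_i)\le\int_{E_i}e^{\delta_ix}-\int_{\partial^*E_i}e^{\delta_ix}.
\]
By lower semicontinuity of the perimeter, $\cN_{i,k_i}(E_i)\to\cN_*$. Now \eqref{kconv} gives $k_i\to\omega^2$, and it shows that the $\cN_{i,k_i}$ are uniformly Lipschitz on subsets of $B_{2R}$.

Let $F\triangle E_i\Subset B_a(z)$ with $a$ small. For large $i$, both $F\cap B_{2R}$ and $E_i\setminus B_a(z)$ are admissible. Comparison with these two sets gives
\[
P(E_i;B_a(z))\le(1+Ca)P(F;B_a(z))+Ca^N,\qquad P(E_i;B_a(z))\le Ca^{N-1}.
\]
Together they imply the hypothesis of Lemma~\ref{lem_reg}. So $\partial E_i$ is a radial graph converging to $\partial B$ in $C^1$.

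The minimizers $E_i$ were arbitrary. Scaling back, we obtain (i) and (ii) with
\[
r=R/\alpha_i,\qquad\eta=\eta_0\alpha_i^{-N},\qquad b=\alpha_i^{N+3},\qquad\alpha_ic_s=\sqrt{\gamma/k_i}\,.
\]
If $\rho_i=\rho$, then $\alpha_ic_s\to\sqrt\gamma/\omega$, and \eqref{asymp} follows from \eqref{omega}.
\end{proof}

\section{Traveling spot}\label{spot}

Fix the parameters and $r,\eta,b,c_s$ as in Lemma~\ref{lem_limit}. Constants may depend on them but not on $\e$. In the spirit of \cite{KS} we minimize near $\chi_{B_r}$. The weight gives little control as $x\to-\infty$, so we also impose an obstacle. Let
\[
Y=\Big\{u\in X:\ u\le\tfrac14\mbox{ outside }B_{2r},\quad\int_{B_{2r}}(u-\chi_{B_r})^2\le\eta\Big\}.
\]
Choose $\vartheta\in C_c^\infty(\R^N)$ with $\vartheta=1$ on $B_{2r}$, and put $Z(u)=\int\vartheta(z)\,z\,u(z)\,dz$.

\begin{lemma}\label{lem_min}
For small $\e$ there are $c_\e\to c_s$ and $u_\e\in Y$ such that $u_\e$ minimizes $\I_{\e,c_\e}+b|Z|^2$ over $Y$, with value zero. Every sequence $\e\to0$ has a subsequence along which $u_\e\to\chi_E$ in $L^2_e$, where $E$ is a minimizer in Lemma~\ref{lem_limit}.
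\end{lemma}

\begin{proof}
For small $\e$ and $u\in Y$ we have $F_\e(u)\ge u^2/16$ outside $B_{2r}$. So sublevel sets are bounded in $H^1_e$, uniformly in $c$. The functional is weakly lower semicontinuous, by local compactness and by Fatou's lemma outside $B_{2r}$. Hence the minimum over $Y$ is attained and is continuous in $c$.

If $c>c_s$, a minimizer from Lemma~\ref{lem_limit} has $J_c+b|Z|^2<0$. By part (ii) of that lemma its recovery sequence lies in $Y$, so the minimum is negative for small $\e$. If $c<c_s$, then $J_c+b|Z|^2>0$ on $\cA$, and by Lemma~\ref{lem_compact} the minimum is positive for small $\e$. The intermediate value theorem provides $c_\e\to c_s$. The last assertion follows from Lemma~\ref{lem_compact}.
\end{proof}

To prove a property of $u_\e$ for all small $\e$, it is enough to prove that it eventually holds along every such convergent subsequence. We fix one and write $u=u_\e$.

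Since $|E\triangle B_r|<\eta$, the integral constraint in $Y$ is inactive. The first variation of the penalized functional is \eqref{first} with
\[
g=\alpha G'(u)+\frac\sigma\gamma\K_mu+\frac b{3\sqrt2}\,e^{-x}\vartheta\,z\cdot Z(u),
\]
which is uniformly bounded. By Lemma~\ref{lem_bounds}, $-\frac12\le u\le\frac32$. We remove the obstacle with a density estimate of the type introduced in \cite{CC}.

\begin{lemma}\label{lem_clear}
For small $\e$, $u\le1/8$ a.e.\ outside $B_{7r/4}$.
\end{lemma}

\begin{proof}
Nonpositive variations are admissible, so $\e^2\D u+F_0'(u)+\e g\le0$ weakly. The local maximum principle \cite[Theorem 8.17]{GT}, applied at scale $\e$, gives
\[
\sup_{B_{\e/2}(z_0)}u\le C\Big(\e^{-N}\int_{B_\e(z_0)}u^2\Big)^{1/2}+C\e .
\]
Suppose that, for arbitrarily small $\e$, the conclusion fails in the annulus $7r/4\le|z|\le9r/4$. Then there is a point $z_0$ in this annulus with $\int_{B_\e(z_0)}u^2\ge c_0\e^N$, where $c_0>0$ is fixed. Define
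\[
\mathsf e(a)=\int_{B_a(z_0)}\Big(\e|\nabla u|^2+\frac{F_0(u)}\e\Big),\qquad\Psi(a)=\int_{B_a(z_0)}u^2+\e\,\mathsf e(a).
\]

Let $\e\le a\le r/8$. Multiply $u$ by the radial cutoff that vanishes on $B_a(z_0)$, equals one outside $B_{a+\e}(z_0)$, and is linear in between. The product lies in $Y$, because $B_{a+\e}(z_0)$ does not meet $B_r$. The terms other than $\cE_\e$ change by at most $Ca^N$. Minimality and $F_0(u)\le Cu^2$ therefore give
\begin{equation}\label{d1}
\e\,\mathsf e(a)\le C\big(\Psi(a+\e)-\Psi(a)\big)+C\e a^N .
\end{equation}
Next, $u^2\le CF_0(u)+C|\phi(u)|^{N/(N-1)}$. The Sobolev inequality for $\phi(u)$ on $B_a(z_0)$, together with \eqref{phi}, yields
\begin{equation}\label{d2}
\Psi(a)\le C\e\,\mathsf e(a)+C\big(\mathsf e(a)+\Psi(a)/a\big)^{N/(N-1)} .
\end{equation}

We choose a large integer $\ell$, then a small $\tau>0$, and then a small $a_0\in(0,r/8)$, all independent of $\e$. We claim that
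\[
\Psi(a)\ge\tau a^N\qquad\mbox{for }a=i\e,\quad\ell\le i\le a_0/\e .
\]
This holds for $i=\ell$ if $\tau\ell^N\le c_0$. Assume that it holds at $a$. We may also assume $\Psi(a)\le\tau(2a)^N$, since otherwise it holds at $a+\e$ by monotonicity. Then
\[
(\Psi(a)/a)^{N/(N-1)}\le(2^N\tau)^{1/(N-1)}\Psi(a),
\]
and this term can be absorbed in \eqref{d2}. It follows that
\[
\mathsf e(a)\ge C^{-1}\min\{\ell,\tau^{-1/N}\}\,\tau a^{N-1}.
\]
With our choice of constants, \eqref{d1} now gives
\[
\Psi(a+\e)-\Psi(a)\ge2^N\tau\e a^{N-1}\ge\tau\big((a+\e)^N-a^N\big).
\]
This proves the claim, and so $\Psi(a_0)\ge\tau(a_0/2)^N$ for small $\e$. On the other hand, $B_{a_0}(z_0)$ does not meet $B_{3r/2}\supset E$, and $\cE_\e(u)$ is bounded. Hence $\Psi(a_0)\to0$, a contradiction.

Thus $u\le1/8$ in the annulus, and $\psi=-(u-\frac18)^+\chi_{\{|z|>2r\}}$ is an admissible variation. Since $F_0'$ has a positive minimum on $[\frac18,\frac14]$, the expression \eqref{first} is negative for small $\e$ unless $\psi=0$.
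\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_spot}]
By Lemma~\ref{lem_clear}, $u(\cdot-h)\in Y$ for small $h\in\R^N$. The derivative of $h\mapsto Z(u(\cdot-h))$ at $h=0$ is the matrix
\[
T_\e=\int(\vartheta\,\mathrm{Id}+z\otimes\nabla\vartheta)\,u\ \longrightarrow\ |E|\,\mathrm{Id}.
\]
Minimality and \eqref{shift} give $\I_{\e,c_\e}(u)e_1+2b\,T_\e^{\mathsf T}Z(u)=0$. Since $\I_{\e,c_\e}(u)=-b|Z(u)|^2$, we get
\[
2|T_\e^{\mathsf T}Z(u)|=|Z(u)|^2 .
\]
But $|Z(u)|\to|Z(E)|\le2r|E|<|E|/2$. So $Z(u)=0$ for small $\e$.

The penalty therefore does not contribute to the first variation, and no constraint is active. Hence $u$ and $v=\K_mu/\gamma$ form a smooth bounded solution of \eqref{tw} with $c=c_\e$. It is nonzero because $\eta<|B_r|$.

Outside $B_{2r}$ we have $(u-\beta_\e)(u-1)\ge1/4$. By Kato's inequality, the bounded function $U=8m\e^2|u|+\gamma|v|$ satisfies there, for small $\e$,
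\[
\Delta U+U_x\ge2m|u|-8m\e\sigma|v|+m\gamma|v|-m|u|\ge\frac m2U .
\]
For small $\tau>0$, the functions $e^{\pm\tau|z|}$ satisfy the opposite inequality outside $B_{2r}$. Compare $U$ with $Ce^{-\tau|z|}+\tau'e^{\tau|z|}$ and let $\tau'\to0$. This gives $U\le Ce^{-\tau|z|}$.

Finally $Z(E)=\lim Z(u_\e)=0$. Small deformations of $E$ remain in $\cA$, so $E$ is a critical set of $J_{c_s}$. Its boundary is a $C^{1,\beta}$ graph that solves \eqref{EL} weakly, and so it is of class $C^2$ by Schauder theory. The limits \eqref{asymp} were proved in Lemma~\ref{lem_limit}.
\end{proof}

\section{Nonexistence of spots}\label{none}

We show that, for $\alpha$ close to $1$, a spot would contain a ball lying in a large region with almost no inhibitor. Such a ball spreads sideways, and a tilted weight turns this into a contradiction. Let
\[
\psi(z)=e^{x+\theta y_1},\qquad0\le\theta\le1/4 .
\]

\begin{lemma}\label{lem_poho}
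Let $E$ be a nonempty bounded open set with $C^2$ boundary that solves \eqref{EL}, and let $w=\K_m\chi_E$. Then $\alpha>1$. If $\alpha-1\le\theta^2$, then
\begin{gather}
\lambda\min\{m,1\}\le2(\alpha-1),\label{n1}\\
\int_{\partial E}\psi(1-\nu_1)\le5\theta^2\int_E\psi,\qquad\int_{\R^N}\psi(\lambda w)^2\le100(\alpha-1)^2\int_E\psi .\label{n2}
\end{gather}
\end{lemma}

\begin{proof}
Apply the tangential divergence theorem to the field $\psi e_1$. Then use \eqref{EL} and the divergence theorem in $E$. Writing $\nu_2$ for the $y_1$-component of $\nu$, we get
\begin{equation}\label{poho}
\int_{\partial E}\psi(1-\nu_1-\theta\nu_1\nu_2)+2\lambda\int_E\psi(w+w_x)=(\alpha-1)\int_E\psi .
\end{equation}
By \eqref{kernel}, $w$ and its derivatives are $O(e^{-x/2-\mu|z|})$ at infinity. We may therefore insert $\chi_E=w+\D w/m$ and integrate by parts:
\[
2\int_E\psi(w+w_x)=\int\psi w^2+\frac1m\int\psi\big(|\nabla w|^2-\theta^2w^2+2\theta w_xw_{y_1}\big).
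\]
Inequality \eqref{poin} holds on each line parallel to $e_1$, and hence with the weight $\psi$. So the right side is nonnegative.

For $\theta=0$ the right side equals $\langle\chi_E,w\rangle_e$, and \eqref{poho} reads $J_c(E)=0$. With \eqref{div} this gives
\[
\alpha>1,\qquad P_e(E)\le\alpha|E|_e,\qquad\lambda\langle\chi_E,w\rangle_e\le(\alpha-1)|E|_e .
\]
If $\alpha\le17/16$, Lemma~\ref{lem_sharp} with $m=1$ gives $\langle\chi_E,\K_1\chi_E\rangle_e\ge(1-\alpha/\sqrt5)|E|_e\ge\frac12|E|_e$. Now \eqref{n1} follows from $\K_m\ge\min\{m,1\}\K_1$.

Since $\nu_2^2\le2(1-\nu_1)$, we have $1-\nu_1-\theta\nu_1\nu_2\ge\frac12(1-\nu_1)-\theta^2$. Using $\int_{\partial E}\psi\nu_1=\int_E\psi$ in \eqref{poho}, we find
\[
\Big(\frac12-\theta^2\Big)\int_{\partial E}\psi(1-\nu_1)\le(\alpha-1+\theta^2)\int_E\psi ,
\]
which gives the first part of \eqref{n2}. Testing the equation for $w$ with $\psi w$ gives
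\[
\int\psi\Big(|\nabla w|^2+\big(m-\tfrac{\theta^2}2\big)w^2\Big)=m\int_E\psi w .
\]
Hence $\int\psi w^2\le25\min\{m,1\}^2\int_E\psi$, and the second part follows from \eqref{n1}.
\end{proof}

Let $\cC=\{|y|<N+1\}$. Define $h$ by $|\cC\cap\{x<h\}|_e=1$, and put $z_*=(h-N-1)e_1$.

\begin{lemma}\label{lem_fat}
The following holds for all sufficiently small $\theta>0$, depending only on $N$. Let $E$ be a bounded open set with $C^2$ boundary such that
\[
\int_{E\cap\cC}\psi=1,\qquad\int_{\partial E\cap\cC}\psi(1-\nu_1)\le15\theta^2,\qquad|\kappa|\le3\ \mbox{ on }\partial E\cap B_{N+1}(z_*).
\]
Then $\overline{B_N(z_*)}\subset E$.
\end{lemma}

\begin{proof}
Take any such sets $E_i$ with $\theta_i\to0$. Integration along lines parallel to $e_1$ gives $\int_{\partial E_i\cap\cC}\psi\nu_1=1$, and so $P_e(E_i;\cC)\to1$. By $BV$ compactness and Lemma~\ref{lem_tail}, a subsequence converges in $L^1_e(\cC)$ to a set $E_\infty$ with $P_e(E_\infty;\cC)\le1=|E_\infty|_e$. Formula \eqref{div}, which also holds in $\cC$, shows that $\nu=e_1$. Thus $E_\infty=\cC\cap\{x<h\}$.

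By lower semicontinuity, the region $\{x>h-\frac12\}$ carries all the perimeter in the limit. So the area of $\partial E_i\cap B_{N+1/2}(z_*)$ tends to zero. By the monotonicity formula \cite[\S17]{Si}, a hypersurface with $|\kappa|\le3$ has area at least $C(N)^{-1}$ in the ball of radius $1/2$ about any of its points. Hence $\partial E_i$ misses $\overline{B_N(z_*)}$ for large $i$. Since $E_i\to E_\infty$, this ball lies in $E_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_none}]
Fix $\theta\le\min\{1/4,1/N\}$ as in Lemma~\ref{lem_fat}. Consider the balls $B^t=B_{a(t)}(z_*-te_1)$, $t\ge0$, where
\[
a'=1-\frac{\theta^2}4-\frac{N-1}a,\qquad a(0)=N .
\]
Then $a$ increases and $a(t)/t\to1-\theta^2/4$. Since $(1-\theta^2/4)\sqrt{1+\theta^2}>1$, the supremum of $x+\theta y_1$ over $B^t$ tends to infinity. So for some $t_1$, the ball $B^{t_1}$ contains a unit ball $B'$ with $\int_{B'}\psi>3$. Let $(\bar x,\bar y)$ be the center of $B'$. Let $Q$ be the closure of $B_{N+1}(z_*)\cup\bigcup_{t\le t_1}B^t$, and choose $L$ with $Q\subset\{|y|<L\}$. All these objects depend only on $N$.

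Suppose that $E$ solves \eqref{EL} with $\alpha-1\le\theta^2$. For $\xi\in\R^{N-1}$ put
\[
U(\xi)=\int_{E\cap(\cC+\xi)}\psi,\quad U_1(\xi)=\int_{\partial E\cap(\cC+\xi)}\psi(1-\nu_1),\quad U_2(\xi)=\int_{\{|y-\xi|<L\}}\psi(\lambda w)^2 .
\]
By Fubini's theorem and \eqref{n2}, there is $C_2=C_2(N)$ such that each of the three terms on the left of
\begin{equation}\label{good}
\frac{U_1(\xi)}{5\theta^2}+\frac{U_2(\xi)}{C_2(\alpha-1)^2}+U(\xi+\bar y)\le3U(\xi)
\end{equation}
has integral at most $\int U$. So \eqref{good} holds at some $\xi$ with $U(\xi)>0$. A translation of $E$ preserves \eqref{EL} and multiplies all these integrals by the same factor. We may thus assume $\xi=0$ and $U(0)=1$.

We claim that $\lambda w\le C(N)(\alpha-1)$ on $Q$. If $m\ge1$, this follows from \eqref{n1} and $w\le1$. If $m<1$, then $\D(\lambda w)\le\lambda m\le2(\alpha-1)$, and the claim follows from the bound on $U_2(0)$ and the local maximum principle. Hence, if $\alpha-1$ is below a constant depending only on $N$,
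\begin{equation}\label{force}
1-\frac{\theta^2}4<\kappa+\nu_1\le\alpha\qquad\mbox{on }\partial E\cap Q .
\end{equation}
By Lemma~\ref{lem_fat}, $\overline{B^0}\subset E$.

Suppose that $\overline{B^t}$ meets $\partial E$ for a first time $t\le t_1$, at a point $z$. There the normals agree and $\kappa\le(N-1)/a$. The function $t\mapsto a(t)-|z-z_*+te_1|$ reaches zero from below, so $a'\ge\nu_1$. Therefore $\kappa+\nu_1\le1-\theta^2/4$, contrary to \eqref{force}.

It follows that $B'\subset B^{t_1}\subset E$. Then $U(\bar y)>3$, which contradicts \eqref{good}.
\end{proof}

\end{document}
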